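\documentclass[11pt,letterpaper]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\stated}[3]{\expandafter\gdef\csname st:#2\endcsname{#3}\begin{#1}\label{#2}#3\end{#1}}
\newcommand{\restated}[2]{\paragraph*{\textbf{Statement of #1 \ref{#2}.}}\csname st:#2\endcsname\paragraph*{\textbf{Proof}}}
\newcommand{\done}{\hfill$\Box$}

\title{Regular Languages of Small Co-lex Width:\\ Composition and Indexing with Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an NFA with $m$ transitions may be preprocessed, and must then be searched for a pattern of length $\pi$. The problem is hard in general, but easy when the automaton has small \emph{co-lex width} $p$. This positive result looks fragile. It concerns exact matching, it depends on an order of the alphabet and on the reading direction, and the languages of width one are closed under few operations.

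We prove that small width is robust once polynomial growth in size is allowed. The reason is a description that mentions no order: after a polynomial-time normalization, all but $O(m^2)$ words lead to at most $2p$ states, and conversely any automaton with few such exceptional words has a small equivalent of small width. It follows that reversal and alphabet reordering at most double the width. Moreover, every fixed star-free expression, and every fixed first-order formula, turns automata of bounded width into a \emph{deterministic} automaton of bounded width and \emph{polynomial} size. On general automata, one concatenation already costs an exponential.

As an application, for every fixed $k$ we build in polynomial time an index that matches a pattern with up to $k$ edit errors in time $O(\pi k^2p^2)$. The degree of the polynomial is $O(k)$, and it cannot be bounded independently of $k$. Under the Strong Exponential Time Hypothesis, for every polynomial preprocessing bound and every $\varepsilon>0$, some constant number of errors rules out query time $O(\pi m^{1-\varepsilon})$, even on DFAs of width one. This separates Wheeler graphs from texts.
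\end{abstract}

\section{Introduction}

An index for a regular language $\Lang$ is a data structure that decides whether a pattern belongs to $\Lang$, or occurs inside one of its words. Equi, M\"akinen and Tomescu \cite{EMT} showed that, under the Strong Exponential Time Hypothesis (SETH), no index built in polynomial time finds occurrences in time $O(\pi m^{1-\varepsilon})$ on all automata. Wheeler graphs \cite{GMS} escape this bound because their states can be sorted co-lexicographically. Cotumaccio and Prezza \cite{CP} extended the idea to all NFAs by using partial orders, and obtained query time $\tilde O(\pi p^2)$ from an order of width $p$. Cotumaccio, D'Agostino, Policriti and Prezza \cite{PartII} then classified the regular languages by width, and showed how to index an NFA for its optimal width in polynomial time.

Languages are usually assembled from simpler ones, and patterns usually contain errors. Does efficient indexability survive either step? The known facts are not encouraging. Wheeler languages depend on the order of the alphabet and are not closed under concatenation \cite{ADPP}. For general DFAs, a single concatenation or reversal may require exponentially many states \cite{YZS}, and so may a single mismatch \cite{Pov}. Boolean operations do preserve bounded width \cite{PartI}. A bound on the width of a language, however, does not by itself give a small index: the smallest Wheeler DFA can be exponentially larger than the smallest DFA \cite{MPPR}.

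In this paper we control width and size together. Below, $n$ is the number of states and $\sigma$ is the size of the alphabet.

\begin{enumerate}
\item[(1)] We remove the order from the picture. Up to a factor of two in the width and a polynomial in the size, an automaton has width $p$ exactly when all but polynomially many words lead to at most $p$ states (Theorems \ref{th:narrow} and \ref{th:sort}). This gives an automata-free characterization of the families of languages having automata of polynomial size and bounded width.

\item[(2)] We prove that these families are closed under concatenation, complement, union, intersection, reversal and edit neighborhoods of fixed radius (Theorem \ref{th:closure}), and under all first-order definable operations (Theorem \ref{th:fo}). Every exponential in the classical constructions moves from the size to the width.

\item[(3)] We index every NFA of width $p$ for matching with $k$ errors, with preprocessing time $(\sigma n)^{O(k)}$ and query time $O(\pi k^2p^2)$ (Theorem \ref{th:index}). The standard methods either enumerate the variants of the pattern, at the cost of a factor $(\sigma\pi)^k$, or run a dynamic program in time $O(\pi m)$ \cite{Nav}. To our knowledge, no polynomial-size index with query time linear in $\pi$ was known, even for Wheeler DFAs.

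\item[(4)] We show that the exponent must grow with $k$. For automata of bounded width it is $\Theta(k)$, unconditionally (Theorem \ref{th:size}). For arbitrary indexes it is unbounded under SETH (Theorem \ref{th:seth}). Texts behave differently: for every fixed $k$, the index of Cole, Gottlieb and Lewenstein \cite{CGL} is built in near-linear time and answers queries in time $\tilde O(\pi)$. Earlier SETH lower bounds for texts \cite{CFS} and de Bruijn graphs \cite{GTA} use a number of errors that grows with the input.
\end{enumerate}

Several ingredients have precedents. Describing a state by the infimum and supremum of the words that reach it is an idea of \cite{Conte,KOP}. The closest antecedent of Theorem \ref{th:narrow} is a lemma of Maso, Prezza and Tosoni \cite{MPT}: in a Wheeler DFA, a word that reaches two states is a suffix of an infimum or a supremum. There may be infinitely many such suffixes, whereas we need a polynomial number of exceptions, for NFAs of any width. The deterministic width of a language, with no bound on size, is characterized in \cite{PartI,Becker}. Our constructions remember a suffix of the input as the Aho--Corasick automaton does \cite{AC}, and they count errors with the usual layered automaton. The proof of Theorem \ref{th:seth} absorbs the preprocessing time by splitting the instance into groups, as in \cite{EMT}.

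Section \ref{sec:notation} fixes the notation. Section \ref{sec:narrow} establishes (1), Section \ref{sec:closure} establishes (2), and Section \ref{sec:errors} establishes (3) and (4). All proofs are given in the appendix.

\section{Notation}\label{sec:notation}

We fix a total order on the alphabet $\Sigma$ and extend it to the \emph{co-lex} order $\preceq$ on $\Sigma^*$, which compares words from right to left. A set of words is \emph{convex} if it contains every word lying between two of its elements. Each set $\Sigma^*u$ is convex. We write $\epsilon$ for the empty word, $\Lang^R$ for the reversal of $\Lang$, and $\Fac(\Lang)$ for the set of factors of its words. The \emph{residual} of $\Lang$ by $\alpha$ is $\{\gamma\mid\alpha\gamma\in\Lang\}$. The edit distance is denoted by $\ed$, and
\[
N_k(\Lang)=\{\alpha\mid \ed(\alpha,\gamma)\le k\text{ for some }\gamma\in\Lang\}.
\]

An \emph{automaton} is a tuple $(Q,S,\delta,F)$ with any set $S$ of initial states. We write $\B(u)=\delta(Q,u)$ for the set of states in which some path labeled $u$ ends. We reserve the names \emph{NFA} and \emph{DFA} for automata that follow the conventions of \cite{PartII}. There is one initial state $s$, which has no incoming edges. Every other state $v$ lies on an accepting path, and all edges entering $v$ carry the same label $\lambda(v)$. By convention, $\lambda(s)$ is smaller than all letters.

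\begin{definition}[\cite{CP}]
A \emph{co-lex order} on an NFA is a partial order $\le$ on its states such that:
\begin{enumerate}
\item if $\lambda(u)\prec\lambda(v)$, then $u<v$;
\item if $u\in\delta(u',a)$, $v\in\delta(v',a)$ and $u<v$, then $u'\le v'$.
\end{enumerate}
The \emph{width} of the NFA is the least $p$ for which some co-lex order has no antichain of size $p+1$. NFAs of width one are called \emph{Wheeler}.
\end{definition}

Let $I_u=\{\alpha\mid u\in\delta(s,\alpha)\}$. Write $I_u\preceq I_v$ if $\alpha\prec\gamma$ for all $\alpha\in I_u$ and $\gamma\in I_v$ with $\{\alpha,\gamma\}\not\subseteq I_u\cap I_v$. We use three known results.

\begin{description}
\item[Fact 1] \cite[Sec.~5]{PartII}. The states of an NFA of width $p$ can be partitioned in polynomial time into at most $p$ classes, so that $I_u\preceq I_v$ or $I_v\preceq I_u$ whenever $u$ and $v$ are in the same class. The algorithm does not need to know $p$.
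\item[Fact 2] \cite[Sec.~3]{PartII}. On a DFA, the relation $I_u\preceq I_v$ is a co-lex order.
\item[Fact 3] \cite{Wil,IPZ}. Under SETH, for every $\eta>0$ there is a constant $c$ such that no algorithm decides in time $O(N^{2-\eta})$ whether two sets of $N$ vectors in $\{0,1\}^{\lceil c\log N\rceil}$ contain an orthogonal pair with one vector from each set.
\end{description}

Running times refer to a RAM whose words can hold an address.

\section{Co-lex width without the order}\label{sec:narrow}

In this section we replace the width by a property of the transition graph alone.

\begin{definition}
A \emph{core} is a finite nonempty set $T\subseteq\Sigma^*$ with $\Fac(T)=T$. For $r\ge1$, an automaton is \emph{$(r,T)$-narrow} if $|\B(u)|\le r$ for every $u\notin T$. We call $r$ the \emph{threshold}.
\end{definition}

Let $\A$ be an NFA with $n$ states and width $p$. Let $Q_1,\dots,Q_p$ be the classes of Fact 1, some of which may be empty. Each state $v$ cuts the ordered set $\Sigma^*$ in two places:
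\[
D_v=\{\alpha\mid \alpha\prec\gamma\text{ for all }\gamma\in I_v\},\qquad
U_v=\{\alpha\mid \alpha\preceq\gamma\text{ for some }\gamma\in I_v\}.
\]
Two words lie in the same \emph{cell} if they belong to the same sets $D_v$ and $U_v$. Note that the cells partition all of $\Sigma^*$, including the words that $\A$ cannot read. For a cell $c$, put $H(c,i)=\{v\in Q_i\mid c\subseteq U_v\setminus D_v\}$.

\stated{lemma}{lem:cells}{
\begin{enumerate}
\item There are at most $2n+1$ cells, and they are convex.
\item The cell of $\alpha a$ depends only on $a$ and on the cell of $\alpha$. This action of $\Sigma$ on the cells, and the sets $H(c,i)$, can be computed in polynomial time.
\item If $\alpha$ lies in the cell $c$, then $\delta(s,\alpha)\cap Q_i$ is either empty or equal to $H(c,i)$.
\end{enumerate}}

A set of states reached by $\A$ is therefore described by one cell and $p$ bits. In particular, $\Lang(\A)$ has at most $2^p(2n+1)$ residuals, in line with the determinization bound of \cite{CP}. The next theorem rests on one observation. If the words ending in $u$ meet three cells, then they include the whole middle cell, and hence a short representative of that cell.

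\stated{theorem}{th:narrow}{
Given an NFA with $n$ states and width $p$, we can compute in polynomial time a core $T$ with $|T|\le4n^2$ and an equivalent $(2p,T)$-narrow automaton with at most $p(2n+1)$ states.}

The converse loses nothing in the width, and it works for all orders of the alphabet at once.

\stated{theorem}{th:sort}{
Given a core $T$ and an $(r,T)$-narrow automaton, we can compute in polynomial time an equivalent NFA with at most $r(\sigma+1)|T|$ states whose width is at most $r$ under every order of $\Sigma$. It is a DFA if the given automaton is deterministic. With a table of $O(r^2\sigma^2|T|)$ words, it can be simulated in time $O(r^2)$ per letter.}

Thus, changing the order of the alphabet at most doubles the nondeterministic width of a language. For $p=1$ the factor two is needed, since being Wheeler depends on the order \cite{ADPP}. We also obtain a description that refers to neither automata nor orders.

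\stated{corollary}{cor:char}{
For a family $(\Lang_t)_{t\ge1}$ of regular languages over a fixed alphabet, the following are equivalent.
\begin{enumerate}
\item The $\Lang_t$ are accepted by NFAs of bounded width and of size polynomial in $t$.
\item The $\Lang_t$ are accepted by DFAs of bounded width and of size polynomial in $t$.
\item For some constant $r$, the number of words $u$ such that the words of $\Sigma^*u$ yield more than $r$ distinct residuals of $\Lang_t$ is bounded by a polynomial in $t$.
\end{enumerate}}

\section{Composing Languages of Small Width}\label{sec:closure}

We say that an automaton has \emph{levels} $Q_0,\dots,Q_k$ if these sets partition its states and no edge goes from $Q_j$ to $Q_i$ with $i<j$. Each level is regarded as an automaton with the edges that stay inside it. The edges between levels are arbitrary, and they can make the width of the whole automaton large. The following lemma repairs this.

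\stated{lemma}{lem:levels}{
Let $\A$ have levels $Q_0,\dots,Q_k$, where $Q_j$ is $(r_j,T_j)$-narrow. Then $\A$ is equivalent to an $(r_0+\dots+r_k,\,T)$-narrow automaton with
\[
(\sigma+1)|T|\le\prod_{j=0}^k(\sigma+1)|T_j|.
\]
The automaton and its core can be computed in time polynomial in this product and in the size of $\A$.}

The difficulty is that a new run may enter the last level at every step, so the recent runs can occupy many states. We do not store these runs. We keep a suffix of the input in a buffer, and simulate the earlier levels only up to the start of the buffer. A run of the last level becomes explicit only after it has read a word outside the core, when few states remain available to it. The same delay handles reversal.

\stated{lemma}{lem:ops}{
Let $\Lang_i$ be accepted by an $(r_i,T_i)$-narrow automaton, for $i=1,2$. Then each language below is accepted by a narrow automaton within the given bounds. It can be computed in time polynomial in the input and in these bounds.
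\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{language}&\text{threshold}&\text{size of the core}\\\hline
\Lang_1\cup\Lang_2&r_1+r_2&|T_1|+|T_2|\\
\Lang_1\cap\Lang_2&r_1r_2&|T_1|+|T_2|\\
\Lang_1\text{ and }\Sigma^*\setminus\Lang_1\text{, deterministically}&2^{r_1}&|T_1|\\
\Fac(\Lang_1)\text{ and }\Lang_1^R&r_1&|T_1|\\
\Lang_1\Lang_2&r_1+r_2&(\sigma+1)|T_1||T_2|\\
N_k(\Lang_1)&(k+1)r_1&(\sigma+1)^k|T_1|^{k+1}
\end{array}
\]}

For example, the reversal of an NFA of width $p$ has an equivalent NFA of width at most $2p$ with $O(p\sigma n^2)$ states. The concatenation of two such NFAs has one of width at most $4p$ with $O(p\sigma^2n^4)$ states.

An \emph{expression} is a term built from language variables with the operations of Lemma \ref{lem:ops}. Its \emph{degree} is defined inductively. A variable has degree one. Concatenation adds degrees, $N_k$ multiplies the degree by $k+1$, and every other operation takes the largest degree of its arguments.

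\stated{theorem}{th:closure}{
Fix an expression $E$ of degree $d$ and an integer $p$. Given NFAs of width at most $p$, with at most $n$ states each, for the variables of $E$, we can compute in polynomial time a DFA for the value of $E$ with width $O(1)$ and $O((\sigma n^2)^d)$ states. The hidden constants depend only on $E$ and $p$.}

In particular, the equivalence of two fixed expressions over NFAs of bounded width is decidable in polynomial time, however deeply complement and concatenation alternate.

An expression cannot directly impose conditions on factors that partially overlap, but a formula can. Consider first-order logic over the positions of a word $\alpha$. Its atoms are $x<y$, ``position $x$ carries the letter $a$'', and $\Lang_i(x,y)$. The last atom says that $x\le y$ and $\alpha[x..y]\in\Lang_i$.

\stated{theorem}{th:fo}{
Fix a first-order sentence $\varphi$ and an integer $p$. Given NFAs of width at most $p$ for the languages $\Lang_i$, we can compute in polynomial time a DFA accepting the words that satisfy $\varphi$, whose width is bounded in terms of $\varphi$ and $p$ only.}

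\begin{remark}
The Kleene star cannot be added to Theorem \ref{th:closure}. The language $\{a^n\}$ has a Wheeler DFA with $n+1$ states, while every NFA for $(a^n)^*$ has width at least $n$ \cite[Sec.~4]{PartII}.
\end{remark}

\section{Indexing with Errors}\label{sec:errors}

A \emph{$k$-error query} on an NFA $\A$ gives a pattern $P$ of length $\pi\ge1$ and asks whether $P\in N_k(\Fac(\Lang(\A)))$. Equivalently, it asks whether the label of some path of $\A$ is within edit distance $k$ of $P$. All results of this section also hold with $\Lang(\A)$ in place of $\Fac(\Lang(\A))$.

\subsection{The index}

\stated{theorem}{th:index}{
Let $\A$ be an NFA with $n\ge2$ states and width $p$, and let $k\ge1$. In time $(\sigma n)^{O(k)}$, and without knowing $p$, we can build an index of
\[
O\big(k^2p^2\sigma\,(4(\sigma+1)n^2)^{k+1}\big)
\]
words that answers $k$-error queries in time $O(\pi k^2p^2)$. When the answer is positive, the index also returns the least number of errors.}

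The pattern is read once, from left to right, and the time per letter does not depend on the size of $\A$.

\subsection{The exponent grows with the number of errors}

Both lower bounds come from one construction. Its idea is that errors can carry information. A Wheeler automaton forgets the distant past, but $h$ substitutions can write one of $\ell^h$ messages into a blank window of length $h\ell$. The automaton can then check locally that consecutive windows hold the same message.

We use the five letters $0,1,2,\langle,\rangle$ and positive integers $h,\ell,q,b$. For $i=(i_1,\dots,i_h)\in\{1,\dots,\ell\}^h$, let $M(i)$ be the concatenation of the words $0^{i_t-1}10^{\ell-i_t}$ for $t=1,\dots,h$. For $0\le j\le q$, define the words
\[
Z_j(i)=\langle\,\underbrace{2\cdots2}_{j}\,M(i)\,\rangle,\qquad Z_j=\langle\,\underbrace{2\cdots2}_{j}\,0^{h\ell}\,\rangle .
\]
Given arbitrary sets $C_j(i)\subseteq\{0,2\}^b$ for $1\le j\le q$, put
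\[
\Lang=\{Z_0(i)\,w_1\,Z_1(i)\cdots w_q\,Z_q(i)\ \mid\ i\in\{1,\dots,\ell\}^h,\ w_j\in C_j(i)\text{ for all }j\}.
\]
For $w_1,\dots,w_q\in\{0,2\}^b$, put $P(w_1,\dots,w_q)=Z_0\,w_1\,Z_1\cdots w_q\,Z_q$.

\stated{lemma}{lem:gadget}{
The language $\Lang$ has a Wheeler DFA with $O(q\,\ell^h2^b(b+q+h\ell))$ transitions. For $k=h(q+1)$ and $P=P(w_1,\dots,w_q)$, the following are equivalent:
\begin{enumerate}
\item some $i$ satisfies $w_j\in C_j(i)$ for all $j$;
\item $P\in N_k(\Lang)$;
\item $P\in N_k(\Fac(\Lang))$.
\end{enumerate}}

The first consequence is that the exponent in Theorem \ref{th:closure} is optimal for $N_k$, up to a constant factor.

\stated{theorem}{th:size}{
Fix $k\ge3$. For all large $m$ there is a Wheeler DFA with at most $m$ transitions, accepting a language $\Lang$, with the following property. Every NFA with $n'$ states and width $p'$ that accepts $N_k(\Lang)$ or $N_k(\Fac(\Lang))$ satisfies $2^{p'}n'=\Omega(m^{(k-2)/3})$.}

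The second consequence applies to every index, whether or not it is an automaton.

\stated{theorem}{th:seth}{
Assume SETH. For all $C\ge1$ and $0<\varepsilon<1$ there is a constant $k$ such that no index built in time $O(m^C)$ answers $k$-error queries in time $O(\pi^Cm^{1-\varepsilon})$ on all Wheeler DFAs with $m$ transitions over five letters.}

Together, Theorems \ref{th:index} and \ref{th:seth} say that for each $k$ some polynomial preprocessing gives linear query time on Wheeler graphs, and that under SETH no single polynomial works for all $k$.

\section{Conclusions and further developments}

Up to polynomial changes in size, bounded co-lex width is a synchronization property: almost every word leaves only a few states possible. This property survives all star-free and first-order operations and any fixed number of errors, and so does the existence of a polynomial-size index with linear query time.

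Our indexes have polynomial size, in contrast with the linear size of the exact index of \cite{PartII}. Theorem \ref{th:seth} explains why the preprocessing cannot stay near-linear as $k$ grows, but three questions remain open.

\begin{enumerate}
\item For which small $k$ do Wheeler graphs have a $k$-error index with near-linear size and query time $\tilde O(\pi)$?
\item For arbitrary indexes we have shown only that the exponent is unbounded. Must it be linear in $k$, as it is for automata of bounded width?
\item The Kleene star destroys bounded width. How fast can the star of a language of bounded width be matched after polynomial preprocessing?
\end{enumerate}

\appendix

\section{Proofs of Section \ref{sec:narrow}}

\restated{Lemma}{lem:cells}
\begin{enumerate}
\item The $2n$ sets $D_v$ and $U_v$ are initial segments of a total order. They cut it into at most $2n+1$ convex parts.

\item For $v\ne s$, the set $I_v$ is the union of the sets $I_u\lambda(v)$ over the predecessors $u$ of $v$. Hence
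\begin{align*}
\alpha a\in D_v&\iff a\prec\lambda(v),\text{ or }a=\lambda(v)\text{ and }\alpha\in D_u\text{ for every predecessor }u,\\
\alpha a\in U_v&\iff a\prec\lambda(v),\text{ or }a=\lambda(v)\text{ and }\alpha\in U_u\text{ for some predecessor }u.
\end{align*}
Since $I_s=\{\epsilon\}$, the word $\alpha a$ is in neither $D_s$ nor $U_s$. This proves the first claim. Represent a cell by its $2n$ membership bits. The word $\epsilon$ lies in all the sets except $D_s$. A breadth-first search from its cell, using the rules above, finds all cells and their transitions. The bits of a cell determine the sets $H(c,i)$.

\item Since $I_v\subseteq U_v\setminus D_v$, we have $\delta(s,\alpha)\cap Q_i\subseteq H(c,i)$. Suppose that $u\in\delta(s,\alpha)\cap Q_i$ and $v\in H(c,i)$, but $\alpha\notin I_v$. If $I_u\preceq I_v$, then $\alpha$ is smaller than every word of $I_v$, so $\alpha\in D_v$. If $I_v\preceq I_u$, then $\alpha$ is larger than every word of $I_v$, so $\alpha\notin U_v$. Both contradict $v\in H(c,i)$.\done
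\end{enumerate}

\restated{Theorem}{th:narrow}
Write $[\alpha]$ for the cell of $\alpha$. The new states are the pairs $(c,i)$, where $c$ is a cell and $Q_i$ is a class. On the letter $a$, the state $([\alpha],i)$ goes to $([\alpha a],j)$ whenever $\delta(H([\alpha],i),a)$ meets $Q_j$. The initial state is $([\epsilon],i)$ with $s\in Q_i$. A state $(c,i)$ is final if $H(c,i)$ meets $F$. By Lemma \ref{lem:cells}(3) and induction, a word $\alpha$ reaches exactly the pairs $([\alpha],i)$ for which $\delta(s,\alpha)$ meets $Q_i$. So the two automata are equivalent.

Take a breadth-first tree of the cells, rooted at $[\epsilon]$. Let $\gamma_c\in c$ be the label of the tree path to $c$, and let $T$ be the set of all suffixes of the words $\gamma_c$. These words form a prefix-closed set, so $T$ is a core. The depths in a tree with at most $2n+1$ nodes sum to at most $n(2n+1)$. Therefore $|T|\le1+n(2n+1)\le4n^2$.

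If $(c,i)\in\B(u)$, then $c=[\alpha u]$ for some $\alpha$, so $c$ meets $\Sigma^*u$. Suppose that three cells meet $\Sigma^*u$. The cells are disjoint and convex, and $\Sigma^*u$ is convex, so the middle cell $c$ is contained in $\Sigma^*u$. Then $u$ is a suffix of $\gamma_c$, and $u\in T$. For $u\notin T$, at most two cells meet $\Sigma^*u$, and thus $|\B(u)|\le2p$.\done

\medskip
We introduce two tools for the remaining constructions.

\paragraph*{\textbf{Decodings.}}
A \emph{decoding} of an automaton $\A'=(Q',S',\delta',F')$ into $\A=(Q,S,\delta,F)$ is a map $g:Q'\to2^Q$, extended to sets by union, such that
\[
g(S')=S,\qquad g(\delta'(z,a))=\delta(g(z),a),\qquad F'=\{z\mid g(z)\cap F\ne\emptyset\}.
\]
By induction, $g(\delta'(S',\alpha))=\delta(S,\alpha)$ for all $\alpha$, so the automata are equivalent. Decodings compose. Deleting the states $z$ with $g(z)=\emptyset$ leaves a decoding.

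\paragraph*{\textbf{Keys.}}
Let $T$ be a core. Put $\key(\alpha)=\alpha$ if $\alpha\in T$, and otherwise let $\key(\alpha)$ be the shortest suffix of $\alpha$ that is not in $T$. The values of this map are called \emph{keys}. A key outside $T$ belongs to $\Sigma T$, so there are at most $(\sigma+1)|T|$ keys. A word with a factor outside $T$ is itself outside $T$, and therefore
\begin{equation}\label{eq:key}
\key(\alpha\gamma)=\key(\key(\alpha)\gamma).
\end{equation}
The set of words with key $y$ is $\{y\}$ if $y\in T$, and it is $\Sigma^*y$ otherwise. Under every order of $\Sigma$ these sets are convex, they are disjoint, and each contains its key. Hence
\begin{equation}\label{eq:mono}
\alpha\preceq\gamma\ \Longrightarrow\ \key(\alpha)\preceq\key(\gamma).
\end{equation}

\restated{Theorem}{th:sort}
Let $(Q,S,\delta,F)$ be the given automaton. There are two kinds of new states:
\begin{itemize}
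\item a state $v$ for every $v\in T$, with key $v$ and $g(v)=\delta(S,v)$;
\item a state $(v,x)$ for every key $v\notin T$ and every $x\in\B(v)$, with key $v$ and $g(v,x)=\{x\}$.
\end{itemize}
At most $r$ states share a key, which gives the bound on their number. The initial state is $\epsilon$. Let $z$ have key $v$, and let $a$ be a letter. If $va\in T$, then $z=v$, and $z$ goes to $va$. Otherwise $z$ goes to all pairs $(\key(va),x)$ with $x\in\delta(g(z),a)$. These pairs are states, because $g(z)\subseteq\B(v)$ and $\B(va)\subseteq\B(\key(va))$. With the corresponding final states, $g$ is a decoding. The construction preserves determinism.

No edge enters $\epsilon$, and every edge entering another state carries the last letter of its key. Fix any order of $\Sigma$, and put $z<z'$ when the key of $z$ is strictly smaller than the key of $z'$. The first axiom of co-lex orders is immediate. For the second, take two edges labeled $a$ whose sources have keys $v_1$ and $v_2$. Their targets have keys $\key(v_1a)$ and $\key(v_2a)$. If $\key(v_1a)\prec\key(v_2a)$, then $v_1\prec v_2$ by \eqref{eq:mono}, as required. The states of an antichain share a key, so an antichain has at most $r$ elements. Removing the non-initial states that lie on no accepting path yields an NFA, and preserves these properties.

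All states reached by $\alpha$ have key $\key(\alpha)$. It therefore suffices to maintain one key and $r$ bits. For each key and letter, the table holds the address of the next key and an $r\times r$ Boolean matrix.\done

\restated{Corollary}{cor:char}
Clearly (2) implies (1). Assume (1) and apply Theorem \ref{th:narrow}. The residual by $\alpha u$ is determined by the set of states that $\alpha u$ reaches, which is a subset of $\B(u)$. So (3) holds with $r=2^{2p}$, and the exceptional words lie in the core.

Assume (3). In the complete minimum automaton of $\Lang_t$, the set $\B(u)$ consists of the residuals by the words of $\Sigma^*u$. In a deterministic automaton, $|\B(u)|$ cannot increase when $u$ is extended on either side. Hence the exceptional words, together with $\epsilon$, form a core $T$ for which the automaton is $(r,T)$-narrow. Theorem \ref{th:sort} gives (2).\done

\section{Proofs of Section \ref{sec:closure}}

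\paragraph*{\textbf{The delayed automaton.}}
Let $\A=(Q,S,\delta,F)$ have two levels $Q_0,Q_1$, and take keys with respect to a core $T_1$. The \emph{delayed automaton} has the following states:
\begin{itemize}
\item the pairs $(v,x)$, where $v$ is a key and $x\in Q_0$, with $g(v,x)=\delta(x,v)$;
\item the states $x\in Q_1$, with $g(x)=\{x\}$.
\end{itemize}
Its initial states are the pairs $(\epsilon,x)$ with $x\in S\cap Q_0$, and the states of $S\cap Q_1$. The states of $Q_1$ keep their outgoing edges. For a pair $(v,x)$ and a letter $a$, write $va=\gamma v'$ with $v'=\key(va)$. On $a$, the pair $(v,x)$ goes to
\[
\{(v',x')\mid x'\in\delta(x,\gamma)\cap Q_0\}\ \cup\ \delta\big(\delta(x,\gamma)\cap Q_1,\ v'\big).
\]
The image of this set under $g$ is $\delta(\delta(x,\gamma),v')=\delta(x,va)=\delta(g(v,x),a)$. So $g$ is a decoding, with the corresponding final states. Finally, we delete the pairs with $g(v,x)=\emptyset$.

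Let $u\notin T_1$, and write $u=u_0y$ with $y=\key(u)\notin T_1$. We claim that every path labeled $u$ in the delayed automaton ends
\begin{enumerate}
\item[(a)] in a pair $(y,x')$ with $x'\in\delta(Q_0,u_0)\cap Q_0$, or
\item[(b)] in a state of $\delta(Q_1,y)$.
\end{enumerate}
A path that starts in $Q_1$ satisfies (b). Suppose that the path starts in $(v,x)$, and note that $\key(vu)=y$. By \eqref{eq:key} and induction, if the path is at a pair after a prefix $u'$ of $u$, that pair is $(\key(vu'),x')$, where $vu'=\gamma\,\key(vu')$ and $x'\in\delta(x,\gamma)$. For $u'=u$ we have $\gamma=vu_0$. This gives (a), since a path of $\A$ that ends in $Q_0$ never leaves $Q_0$. Otherwise the path enters $Q_1$ on the last letter of some prefix $u'$, at a state of $\delta(Q_1,\key(vu'))$. Write $u=u'u''$. The path then ends in $\delta(Q_1,\key(vu')u'')$. By \eqref{eq:key}, $y$ is a suffix of $\key(vu')u''$, and (b) follows.

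\restated{Lemma}{lem:levels}
First let $k=1$. We use the delayed automaton and the set $T=T_0(\Sigma\cup\{\epsilon\})T_1$. A concatenation of cores is a core, and $|T|\le(\sigma+1)|T_0||T_1|$. Let $u\notin T$. Then $u\notin T_1$, so $u=u_0y$ with $y=\key(u)\in\Sigma T_1\setminus T_1$, and consequently $u_0\notin T_0$. Case (a) allows at most $r_0$ states and case (b) at most $r_1$. So the delayed automaton is $(r_0+r_1,T)$-narrow.

For $k>1$, apply this construction to the automaton induced by $Q_0\cup Q_1$, and let the result replace these two levels. For each new state $z$ and letter $a$, add an edge labeled $a$ from $z$ to every state of $\delta(g(z),a)$ that lies in $Q_2\cup\dots\cup Q_k$. Extend $g$ by $g(x)=\{x\}$ on the later levels. This is a decoding into $\A$. The new automaton has one level fewer, and its first level is $(r_0+r_1,T)$-narrow, so we conclude by induction. Absorbing level $j$ multiplies the number of states by at most $(\sigma+1)|T_j|$, which gives the time bound. Note that the final automaton comes with a decoding into $\A$.\done

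\restated{Lemma}{lem:ops}
Let $\A_i=(Q_i,S_i,\delta_i,F_i)$ be the given automata.

\emph{Union and intersection.} Take the disjoint union and the product, respectively, with the core $T_1\cup T_2$.

\emph{Determinization and complement.} Take the reachable part of the powerset automaton, including the empty set if it is reachable. A path labeled $u$ ends in a subset of $\delta_1(Q_1,u)$, so this automaton is $(2^{r_1},T_1)$-narrow. Each of its states is $\delta_1(S_1,v)$ for some $v\in T_1$, or a subset of $\delta_1(Q_1,y)$ for some key $y\notin T_1$. It thus has at most $2^{r_1}(\sigma+1)|T_1|$ states. For the complement, exchange final and non-final states.

\emph{Factors.} Delete the states that lie on no accepting path, and make all the others initial and final.

\emph{Reversal.} Reverse all edges of $\A_1$, and exchange its initial and final states. Form the delayed automaton for the core $T_1^R$, with all states in the first level and an empty second level. By (a), a path labeled $u\notin T_1^R$ ends in a pair $(y,x)$, where $y=\key(u)\notin T_1^R$. This pair was not deleted, so $y$ can be read from $x$ in the reversed automaton. In other words, $x\in\delta_1(Q_1,y^R)$. Since $y^R\notin T_1$, there are at most $r_1$ choices for $x$.

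\emph{Concatenation.} Use $\A_1$ and $\A_2$ as two levels. Whenever $\delta_1(x,a)$ meets $F_1$, add edges labeled $a$ from $x$ to all states of $S_2$. The initial states are those of $S_1$, together with those of $S_2$ if $\epsilon\in\Lang_1$. The final states are those of $F_2$. Apply Lemma \ref{lem:levels}.

\emph{Neighborhoods.} Take the states $(x,j)$ with $x\in Q_1$ and $0\le j\le k$. Such a state is final if $x\in F_1$, and initial if $x\in\delta_1(S_1,v)$ for some $v$ with $|v|\le j$. There is an edge labeled $a$ from $(x,j)$ to $(x',j')$ if $x'\in\delta_1(x,v)$ for some $v$ with $\ed(a,v)\le j'-j$. The distance $\ed(a_1\cdots a_t,v)$ is the minimum of $|v_0|+\sum_i\ed(a_i,v_i)$ over all factorizations $v=v_0v_1\cdots v_t$. Therefore
\begin{equation}\label{eq:edit}
\alpha\text{ reaches }(x,j)\iff x\in\delta_1(S_1,v)\text{ for some }v\text{ with }\ed(\alpha,v)\le j .
\end{equation}
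So the automaton accepts $N_k(\Lang_1)$. Its edges are found by shortest-path computations, and its $k+1$ levels are copies of $\A_1$. Apply Lemma \ref{lem:levels}.\done

\restated{Theorem}{th:closure}
Apply Theorem \ref{th:narrow} to the given NFAs, and Lemma \ref{lem:ops} at each operation of $E$. By induction, a subexpression of degree $d'$ receives a constant threshold and a core $T$ with $(\sigma+1)|T|=O((\sigma n^2)^{d'})$. Determinize the last automaton by Lemma \ref{lem:ops}, and apply Theorem \ref{th:sort}. There is a constant number of steps, and each takes polynomial time.\done

\restated{Theorem}{th:fo}
For a set $V$ of variables, a word over $\Sigma\times2^V$ is \emph{well marked} if each variable of $V$ marks exactly one position. We prove the following by induction on a subformula $\psi$, for every fixed $V$ that contains its free variables. The well-marked words satisfying $\psi$ have a narrow automaton with a constant threshold, and this automaton and its core are computable in polynomial time.

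For an atom, use one level for each set $W\subseteq V$ of marks already seen, and order the levels by cardinality. A letter $(a,X)$ can be read in level $W$ only if $X\cap W=\emptyset$, and it leads to level $W\cup X$. Runs start in level $\emptyset$ and accept in level $V$. With one state per level, this automaton accepts the well-marked words. For an order atom or a letter atom, delete the edges that violate the atom.

For the atom $\Lang_i(x,y)$, delete the levels that contain $y$ but not $x$. Replace each level that contains $x$ but not $y$ by a copy of the automaton that Theorem \ref{th:narrow} gives for $\Lang_i$. Its simulation begins with the letter marked $x$, continues across changes of level, and must reach a final state with the letter marked $y$. Only unmarked letters are read inside a level, so each copy remains narrow with the same core. A level with one state is $(1,\{\epsilon\})$-narrow. Lemma \ref{lem:levels} thus applies to every atom.

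Conjunction is intersection. Negation is complement, followed by intersection with the well-marked words. Both are covered by Lemma \ref{lem:ops}.

For $\exists x\,\psi$, we may assume $x\notin V$. Take two copies of the automaton for $\psi$ and $V\cup\{x\}$, with the initial states in the first copy and the final states in the second. Inside a copy, a letter $(a,X)$ with $X\subseteq V$ acts as before. It also leads from the first copy to the second, acting as $(a,X\cup\{x\})$. Each copy is narrow with the old threshold, and its core consists of the words of the old core in which $x$ marks no position. Apply Lemma \ref{lem:levels}.

For $\varphi$ itself take $V=\emptyset$, determinize by Lemma \ref{lem:ops}, and apply Theorem \ref{th:sort}.\done

\section{Proofs of Section \ref{sec:errors}}

\restated{Theorem}{th:index}
Apply Theorem \ref{th:narrow}, and then the constructions for $\Fac$ and $N_k$ from Lemma \ref{lem:ops}. For queries against $\Lang(\A)$ itself, omit $\Fac$. We obtain an $(r,T)$-narrow automaton with
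\[
r\le2p(k+1),\qquad(\sigma+1)|T|\le(4(\sigma+1)n^2)^{k+1}.
\]
The index is the table of Theorem \ref{th:sort}, which has the stated size and query time. Since $p\le n$, every step takes time $(\sigma n)^{O(k)}$. Only Fact 1 is used to partition the states, so $p$ need not be known.

The decodings of Lemma \ref{lem:levels} and Theorem \ref{th:sort} compose to a decoding $g$ into the automaton of \eqref{eq:edit}. With each final state $z$, store the least $j$ such that $g(z)$ contains a final state $(x,j)$. By \eqref{eq:edit}, the least number of errors is the smallest value stored at a final state reached by $P$.\done

\restated{Lemma}{lem:gadget}
The DFA has a \emph{hub} $(j,i)$ for every $0\le j\le q$ and every $i$. From the initial state grows the trie of the words $Z_0(i)$, whose leaves are the hubs $(0,i)$. From the hub $(j-1,i)$ grows the trie of the words $wZ_j(i)$ with $w\in C_j(i)$, and all leaves of this trie are identified with the hub $(j,i)$. The hubs $(q,i)$ are final. After we remove the useless states, this is a DFA of the stated size that accepts $\Lang$.

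A state of the first trie that is not a hub is reached by a single word, which does not contain the letter $\rangle$. Every other state $z$ is reached from a unique hub $(j,i)$ by a unique, possibly empty, word $\gamma$ that does not contain $\rangle$. Then $I_z\subseteq\Sigma^*y_z$, where $y_z=Z_j(i)\gamma$.

Suppose that $y_z$ is a suffix of $y_{z'}$. Each of these words contains exactly one $\rangle$, so their parts $\gamma$ agree. Each word $Z_j(i)$ contains $\langle$ only as its first letter, so their hubs agree too. Hence $z=z'$. The convex sets $\Sigma^*y_z$ are thus pairwise disjoint, and they contain none of the words that reach the first kind of state. It follows that the sets $I_z$ are totally ordered by $\preceq$. By Fact 2, the DFA has width one.

If (1) holds, we turn each $Z_j$ into $Z_j(i)$ with $h$ substitutions, which proves (2). Clearly (2) implies (3).

Assume (3), and let $v$ be a factor of $x\in\Lang$ with $\ed(P,v)\le k$. We have $|x|=|P|$. The word $x$ contains exactly $k$ letters $1$, and $P$ contains none. Put $e=|x|-|v|$. Turning $P$ into $v$ requires at least $e$ deletions, and also one insertion or substitution for each $1$ in $v$. The first and last letters of $x$ differ from $1$. So if $e\ge1$, the word $v$ has at least $k-(e-1)$ letters $1$, and $\ed(P,v)\ge k+1$. Therefore $v=x$, and every edit creates a $1$. There are then no deletions, and by equality of lengths no insertions. So $x$ differs from $P$ only in its letters $1$. In particular $x$ has the blocks $w_1,\dots,w_q$, and (1) follows.\done

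\restated{Theorem}{th:size}
Take $h=1$, $q=k-1$ and $b=\lceil\log_2\ell\rceil$, and choose distinct words $w(1),\dots,w(\ell)\in\{0,2\}^b$. Put $C_j(i)=\{w(i')\mid i'\ne i\}$ for $j<q$, and $C_q(i)=\{w(i)\}$. The DFA of Lemma \ref{lem:gadget} has $O(\ell^3)$ transitions, so we can take $\ell=\Theta(m^{1/3})$.

By the same lemma, $P(w(i_1),\dots,w(i_q))$ belongs to either of the two neighborhoods exactly when $i_q\notin\{i_1,\dots,i_{q-1}\}$. Consider the prefixes of these patterns that end just before the last block $w(i_q)$. Distinct sets $\{i_1,\dots,i_{q-1}\}$ give distinct residuals, so there are at least $\binom{\ell}{k-2}$ residuals. By Lemma \ref{lem:cells}, there are at most $2^{p'}(2n'+1)$.\done

\restated{Theorem}{th:seth}
Put $h=\lceil(C+3)/\varepsilon\rceil$ and $\eta=1/(C(h+2))$. Let $c$ be the constant that Fact 3 gives for $\eta$. Put $q=\lceil(c+1)/\eta\rceil$ and $k=h(q+1)$. Suppose that the index exists for this $k$.

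Let $X$ and $Y$ be sets of $N$ vectors of dimension $\lceil c\log_2N\rceil$. Put $\ell=\lceil N^\eta\rceil$ and $b=\lceil\log_2\ell\rceil$. Pad the vectors with zeros to dimension $qb$, and cut each into $q$ blocks of $b$ bits. We write a block as a word in $\{0,2\}^b$.

Split $Y$ into groups of $\ell^h$ vectors, repeating a vector to fill the last group. Since $\ell^h=O(N)$, there are $O(N/\ell^h)$ groups. Index the vectors of a group by $\{1,\dots,\ell\}^h$, and let $C_j(i)$ be the set of blocks orthogonal to the $j$-th block of vector $i$. Build the DFA of Lemma \ref{lem:gadget} and its index. For each vector of $X$, with blocks $w_1,\dots,w_q$, query the pattern $P(w_1,\dots,w_q)$. By the lemma, the answer is positive exactly when this vector is orthogonal to some vector of the group.

Since $h$ and $q$ are constants, we have $m=O(\ell^{h+2})$ and $\pi=O(\ell)$. For one group, the DFA is written down in time $\tilde O(\ell^{h+2})$ and indexed in time $O(\ell^{C(h+2)})$. Both are $\tilde O(N)$. Since $\varepsilon h\ge C+3$, each query takes time
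\[
O\big(\ell^{\,C+(h+2)(1-\varepsilon)}\big)=O(\ell^{\,h-1}).
\]
A group therefore costs $O(N\ell^{h-1})$, and all groups together cost $O(N^2/\ell)=O(N^{2-\eta})$. This contradicts Fact 3.\done

\end{document}
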